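\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{weight}
\DeclareMathOperator{\sn}{span}

\title{Hard Instances of the Metric Traveling Salesman Problem for Farthest Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farthest insertion is a classical heuristic for the Traveling Salesman Problem. Rosenkrantz, Stearns and Lewis proved in 1977 that its approximation ratio on metric instances with $n$ vertices is $O(\log n)$, and left open whether it is bounded by a constant. We show that it is not. We construct metric instances on which the tour found by farthest insertion is $\Omega(\log n/\log\log n)$ times as long as an optimum tour, for every start vertex and every way of breaking ties. This determines the approximation ratio up to a factor of $O(\log\log n)$. The same instances yield a lower bound of $\Omega(\sqrt{\log n}/\log\log n)$ for random insertion.
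\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; metric TSP, farthest insertion, random insertion, approximation ratio}

\section{Introduction}

In the \textsc{Metric TSP} we are given $n$ vertices with symmetric distances that obey the triangle inequality, and we ask for a shortest tour through all of them. The \emph{approximation ratio} of a heuristic is the worst ratio, as a function of $n$, between the length of its tour and the length of an optimum tour.

An \emph{insertion heuristic} begins with a tour consisting of one vertex and one edge of length zero, and adds the other vertices one at a time. Inserting a vertex $p$ into an edge $\{s,t\}$ replaces this edge by $\{s,p\}$ and $\{p,t\}$. The \emph{cost} of this is
\[
\dist(s,p)+\dist(p,t)-\dist(s,t),
\]
which is at most $2\dist(s,p)$. Each vertex is inserted into an edge of minimum cost, so insertion heuristics differ only in the order of the vertices. \emph{Nearest insertion} and \emph{farthest insertion} select a vertex whose distance to the vertex set of the current tour is minimum or maximum, respectively. \emph{Random insertion} uses a uniformly random order.

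Rosenkrantz, Stearns and Lewis~\cite{RSL} showed that every insertion heuristic has approximation ratio at most $\lceil\log_2 n\rceil+1$, and that nearest insertion has ratio at most $2$. In experiments farthest insertion clearly outperforms nearest insertion~\cite{Rei,RSL}. Whether it also has a constant approximation ratio was left open in~\cite{RSL}.

Azar~\cite{Aza} and Bafna, Kalyanasundaram and Pruhs~\cite{BKP} proved that an adversarial order can lead to the ratio $\Omega(\log n/\log\log n)$, even in the Euclidean plane. Their results do not apply to farthest insertion, whose order is dictated by the distances. For farthest insertion the best lower bounds we know of are constants due to Hurkens~\cite{Hur}: $6.5$ for metric and $2.43$ for Euclidean instances. For random insertion Azar~\cite{Aza} obtained the bound $\Omega(\log\log n/\log\log\log n)$, again in the plane. \medskip

\noindent\textbf{New results.}
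We prove that farthest insertion has approximation ratio $\Omega(\log n/\log\log n)$ for the \textsc{Metric TSP} (Theorem~\ref{thm:main}). The bound holds for all start vertices and all tie-breaking rules at once. Hence it does not help to start with two vertices at maximum distance, or to try every start vertex and keep the best tour. For random insertion we raise the lower bound for metric instances to $\Omega(\sqrt{\log n}/\log\log n)$ (Theorem~\ref{thm:random}). We do not settle the case of farthest insertion in the Euclidean plane, and a factor of order $\log\log n$ remains between our bound and the upper bound of~\cite{RSL}.

Our construction resembles that of the tetrahedron instances of Hougardy and Zhong~\cite{HZ}. They take a skeleton with few corners and refine its segments by equidistant vertices. Leaving a segment is then expensive. This ties a tour to the skeleton and makes it run along some parts more often than the solution it is compared with, which in their case is a solution of the subtour LP. A modification near the corners makes the tour predictable at negligible cost.

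Our instances target a heuristic; no lemma of~\cite{HZ} is needed. Our skeleton is a star polygon that winds $K$ times around a circle. Farthest insertion stays on the polygon, while a short tour goes around the circle once. The main new ingredient is a metric with two properties: the farthest vertices are midpoints of the pieces of the polygon, and each midpoint is cheapest to insert into its own piece, although $K-1$ other pieces pass by it.

Shortcuts on many scales already occur in the nearest neighbor examples of~\cite{RSL}, and the instances of~\cite{Aza,BKP} are also built in layers. The heights in Section~\ref{sec:modified} are vertex potentials in the sense of Held and Karp~\cite{HK}. \medskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:instances} defines the star polygon instances, proves the two properties of their metric, and adds some vertices at the corners. In Section~\ref{sec:tours} we follow farthest insertion on the modified instances and compare its tour with an optimum tour. Section~\ref{sec:random} treats random insertion.

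\section{The Star Polygon Instances and Their Structural Properties}\label{sec:instances}

\subsection{Construction of the Star Polygon Instances $S_{K,m}$}

Let $K\ge3$ be odd and let $m\ge1$. Let $N$ be the power of two with
\begin{equation}\label{eq:N}
3K2^m\le N<6K2^m .
\end{equation}
The vertex set of $S_{K,m}$ is $C=\mathbb Z/N\mathbb Z$, which we picture as $N$ equidistant points on a circle. For $0\le i\le\log_2N$ let $C_i\subseteq C$ consist of the multiples of $2^i$. The elements of $C_m$ are called \emph{corners}.

Joining each corner $x$ to $x+K2^m$ gives a star polygon that winds $K$ times around the circle. As $K$ is odd, we obtain every other vertex of $C$ exactly once by refining each side with the vertices $x+K,x+2K,\dots,x+(2^m-1)K$.

We set
\[
\varepsilon=\frac1{K+1},\qquad \lambda=2-\varepsilon,\qquad \mu=1+\frac1K,\qquad c_k=K\lambda^k,\qquad \rho_k=\Big(\frac\lambda2\Big)^k .
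\]
These numbers satisfy
\begin{equation}\label{eq:par}
\begin{gathered}
\mu=\frac1{\lambda-1}\le\frac43<\lambda,\qquad \varepsilon c_k<\lambda^k,\\
2c_k=c_{k+1}+\varepsilon c_k,\qquad \mu c_k=c_k+\lambda^k .
\end{gathered}
\end{equation}
Consider the graph on $C$ that has, for every $x\in C$,
\begin{itemize}
\item a \emph{unit edge} $\{x,x+1\}$ of weight $\mu$, and
\item for $k=0,\dots,m$ a \emph{chord of level $k$}, namely $\{x,x+K2^k\}$, of weight $c_k$.
\end{itemize}
The distance $d(x,y)$ in $S_{K,m}$ is the minimum weight of a walk from $x$ to $y$ in this graph. It is invariant under translations and under $x\mapsto-x$.

We unroll walks onto the integers. Each step then has a \emph{displacement} $\pm1$ or $\pm K2^k$, whose absolute value is its \emph{span}. Displacement, span and weight of a collection of steps are the sums over its steps. The steps of a walk can be reordered without changing its end vertex. The \emph{price} of a step is its weight divided by its span. It is $\mu$ for a unit edge and $\rho_k$ for a chord of level $k$, and $\mu>\rho_0>\rho_1>\cdots$.

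\subsection{Distances in the Instances $S_{K,m}$}

\begin{lemma}\label{lem:basic}
Let $0\le i\le m$.
\begin{enumerate}
\item[(a)] A walk of span $t$ has weight at least $\min\{\lambda c_i,\rho_i t\}$.
\item[(b)] For each integer $t$ with $0\le t<K2^i$ there is a walk of displacement $t$ and weight less than $\mu c_i$.
\item[(c)] We have $d(x,x+K2^i)=c_i$, and $d(x,y)\ge\lambda^i$ for distinct $x,y\in C_i$. All distances are less than $4c_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Either the walk uses a chord of level greater than $i$, or all its steps have price at least $\rho_i$.

(b) Write $t=Kq+r$ with $0\le q<2^i$ and $0\le r<K$. Use one chord for each nonzero binary digit of $q$, and $r$ unit edges. The weight is at most
\[
\sum_{k<i}c_k+\mu(K-1)=\mu K(\lambda^i-1)+\mu(K-1)<\mu c_i .
\]

(c) By~(\ref{eq:N}) a walk from $x$ to $x+K2^i$ has span at least $K2^i$. A walk between distinct vertices of $C_i$ has span at least $2^i$. So the first two claims follow from~(a). Any two vertices are less than $3K2^m$ apart along the circle. At most two chords of level $m$ and a walk from~(b) connect them with weight less than $(2+\mu)c_m<4c_m$.
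\end{proof}

We call $x+K2^i$ the \emph{midpoint} of the chord $\{x,x+K2^{i+1}\}$. Inserting the midpoint into this chord costs $2c_i-c_{i+1}=\varepsilon c_i$. The next lemma shows that the competing chords are more expensive.

\begin{lemma}\label{lem:detour}
Let $0\le i<m$ and $j\in\{i,i+1\}$. Let $x,p\in C_i$ and $y=x+K2^j$, and assume $p\notin\{x,y\}$. Then
\[
d(x,p)+d(p,y)>c_j+\varepsilon c_i ,
\]
unless $j=i+1$ and $p=x+K2^i$.
\end{lemma}

\begin{proof}
Let $W_1$ and $W_2$ be minimum weight walks from $x$ to $p$ and from $p$ to $y$. Let $W$ be their concatenation. Their displacements $D_1$ and $D_2$ are nonzero multiples of $2^i$.

If $D_1+D_2\ne K2^j$, then $W$ has span at least $N-K2^j\ge2K2^j$. In this case, and also if $W$ uses a chord of level greater than $j$, its weight is at least $\lambda c_j>c_j+\varepsilon c_i$. So we may assume that $D_1+D_2=K2^j$ and that all chords in $W$ have level at most $j$.

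Suppose first that $K$ divides $D_1$. As $K$ is odd, $D_1$ and $D_2$ are nonzero multiples of $K2^i$. By Lemma~\ref{lem:basic}(a) both walks have weight at least $c_i$. This suffices if $j=i$. If $j=i+1$ and $p\ne x+K2^i$, then $|D_1|$ or $|D_2|$ is at least $2K2^i$. The corresponding walk has weight at least $\lambda c_i$, and hence $\wt(W)>2c_i=c_j+\varepsilon c_i$.

Now suppose that $K$ does not divide $D_1$. We show that $\wt(W)>c_j+\varepsilon c_j$. For $0\le k\le j$ let $F_k$ consist of those steps of $W$ that use a unit edge or a chord of level less than $k$. The displacement of $F_k$ is a multiple of $K2^k$, because this is true for $W$ and for every step outside $F_k$. For every set $X$ of steps of $W$ we have
\begin{equation}\label{eq:abel}
\begin{split}
\wt(X)={}&\rho_j\sn(X)+\sum_{k=1}^j(\rho_{k-1}-\rho_k)\sn(X\cap F_k)\\
&+(\mu-1)\sn(X\cap F_0),
\end{split}
\end{equation}
as one checks for each step separately. Moreover, since $c_{k-1}\ge c_k-c_{k-1}$, we have for $0\le l\le j$
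\begin{equation}\label{eq:tel}
\sum_{k=l+1}^j(\rho_{k-1}-\rho_k)K2^k=\sum_{k=l+1}^j\varepsilon c_{k-1}\ge\varepsilon(c_j-c_l).
\end{equation}

If no $F_k$ has displacement zero, then $\sn(F_k)\ge K2^k$ for all $k$. With $(\mu-1)K=1>\varepsilon c_0$ we get from (\ref{eq:abel}) and (\ref{eq:tel})
\[
\wt(W)\ge c_j+\varepsilon(c_j-c_0)+1>c_j+\varepsilon c_j .
\]

Otherwise let $l$ be the largest index for which $F_l$ has displacement zero. Then $W\setminus F_l$ has displacement $K2^j$, and $F_k\setminus F_l$ has span at least $K2^k$ for $l<k\le j$. So (\ref{eq:abel}) and (\ref{eq:tel}) give
\[
\wt(W\setminus F_l)\ge c_j+\varepsilon(c_j-c_l).
\]
Set $l'=\min\{l,i\}$ and note that $l'\ge l-1$. The displacement of $F_l\cap W_1$ is congruent to $D_1$ modulo $K2^l$. It is therefore a multiple of $2^{l'}$ that is not divisible by $K$, and in particular it is nonzero. The steps in $F_l\cap W_2$ have the opposite displacement. Thus $F_l$ has span at least $2\cdot2^{l'}$, and all its steps have price at least $\rho_{l'}$. We conclude that
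\[
\wt(F_l)\ge2\lambda^{l'}>\lambda^l>\varepsilon c_l .
\]
Adding the last two bounds completes the proof.
\end{proof}

The distance $d(0,t)$ need not grow monotonically with $t$. Nevertheless, the farthest vertices are the same as on an ordinary circle.

\begin{lemma}\label{lem:far}
Let $0\le i<\log_2N$, $x_0\in C$, and $x_0+C_{i+1}\subseteq P\subsetneq x_0+C_i$. Then every vertex of $C$ with maximum distance from $P$ lies in $x_0+C_i$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $i\ge1$. A vertex outside $C_i$ differs from some vertex of $C_{i+1}$ by $\pm t$ with $0<t<2^i$. A vertex in $C_i\setminus P$ differs from every vertex of $P$ by a nonzero element of $C_i$. By symmetry it suffices to prove the following claim: if $0<t<2^i$ and the displacement $D$ of a walk $W$ is a positive multiple of $2^i$, then $\wt(W)>d(0,t)$.

If $W$ uses a chord of level at least $i$, then $i\le m$. As $t<K2^{i-1}$, Lemma~\ref{lem:basic}(b) gives $d(0,t)<\mu c_{i-1}<c_i\le\wt(W)$.

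Otherwise sort the steps of $W$ by nonincreasing span and follow them on the integers, starting at $0$. Consider the first step that ends beyond $t$. It leads from some $a\le t$ to some $a'>t$. If it uses a unit edge, then $a=t$ and the claim holds.

So let it use a chord of level $k<i$. By the order of the steps, $a'$ is a multiple of $K2^k$. We have $a'\ne D$, because otherwise $D$ would be a multiple of $K2^i$, whereas
\[
a'\le t+K2^k<2^i+K2^{i-1}<K2^i .
\]
Both $a'$ and $D$ are multiples of $2^k$. Hence the steps after $a'$ have total span at least $2^k$, and each has price at least $\rho_k$. The part of $W$ from $a$ on therefore has weight at least $c_k+\lambda^k=\mu c_k$. Since $0\le t-a<K2^k$, Lemma~\ref{lem:basic}(b) lets us replace this part by a walk of smaller weight from $a$ to $t$.
\end{proof}

\subsection{The Modified Star Polygon Instances $S'_{K,m}$}\label{sec:modified}

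Lemmas~\ref{lem:detour} and~\ref{lem:far} will keep farthest insertion on the star polygon once it has got there. To get it there we add vertices at the corners. Let $\Delta=c_m$.

The instance $S'_{K,m}$ consists of the \emph{circle vertices} $C$ and of the \emph{anchors}. These are a vertex $z$ and four vertices $a_x,b_x,u_x,v_x$ for each corner $x$. Every vertex $s$ has a \emph{height} $h(s)$ and a \emph{foot} $\bar s\in C$:
\[
\begin{array}{c|cccccc}
s&z&a_x&b_x&u_x&v_x&p\in C\\\hline
h(s)&100\Delta&80\Delta&60\Delta&40\Delta&20\Delta&0\\
\bar s&0&x&x&x&x+K2^m&p
\end{array}
\]
For distinct vertices $s$ and $t$ we define $\dist(s,t)=h(s)+h(t)+\sigma(s,t)$, where
\[
\sigma(s,t)=\begin{cases}
d(\bar s,\bar t)&\text{if $s$ or $t$ is a circle vertex,}\\
-(1+\tau(s,t))\Delta&\text{if both are anchors.}
\end{cases}
\]
The symmetric function $\tau$ is given by
\[
\tau(a_x,b_x)=4,\qquad\tau(a_x,u_x)=1,\qquad\tau(a_x,v_x)=6,\qquad\tau(u_x,v_x)=-2,
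\]
and is zero on all other pairs. By Lemma~\ref{lem:basic}(c) we always have
\begin{equation}\label{eq:sigma}
-7\Delta\le\sigma(s,t)<4\Delta .
\end{equation}

A pair of anchors is called \emph{dead} unless it has the form $\{u_x,v_x\}$. All other pairs of vertices are called \emph{live}. Since $\sigma(u_x,v_x)=\Delta=d(x,x+K2^m)$, we have
\begin{equation}\label{eq:live}
\sigma(s,t)=d(\bar s,\bar t)\ \text{ for live pairs},\qquad\sigma(s,t)\le-\Delta\ \text{ for dead pairs}.
\end{equation}

\begin{lemma}\label{lem:metric}
The function $\dist$ is a metric. If $s,w,t$ are distinct and $w$ is an anchor, then $\dist(s,w)+\dist(w,t)>\dist(s,t)$.
\end{lemma}

\begin{proof}
Distances between distinct vertices are positive by~(\ref{eq:sigma}). For distinct $s,w,t$ we have
\begin{equation}\label{eq:cost}
\dist(s,w)+\dist(w,t)-\dist(s,t)=2h(w)+\sigma(s,w)+\sigma(w,t)-\sigma(s,t).
\end{equation}
If $w$ is an anchor, this exceeds $40\Delta-18\Delta$ by~(\ref{eq:sigma}). If $w$ is a circle vertex, it is at least $d(\bar s,w)+d(w,\bar t)-d(\bar s,\bar t)\ge0$ by~(\ref{eq:live}).
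\end{proof}

We partition the vertices of $S'_{K,m}$ into $m+5$ \emph{layers}. In order, these are $\{z\}$, the set of all $a_x$, the set of all $b_x$, the set of all $u_x$, the set of all $v_x$, and then
\[
C_{m-1},\quad C_{m-2}\setminus C_{m-1},\quad\dots,\quad C_0\setminus C_1 .
\]
An order of the vertices is called \emph{layered} if it completes each layer before it begins the next one.

\section{Structural Properties of Insertion Tours}\label{sec:tours}

We first show that farthest insertion uses a layered order. We then show that every layered order produces a tour that contains the refined star polygon. Ties may be broken arbitrarily throughout.

\begin{lemma}\label{lem:layered}
On $S'_{K,m}$, farthest insertion with start vertex $z$ selects the vertices in a layered order.
\end{lemma}

\begin{proof}
Different heights differ by at least $20\Delta$. By~(\ref{eq:sigma}), of two vertices outside the tour the higher one is farther from every tour vertex. So the anchors are selected first, layer by layer.

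All anchors have their feet in $C_m$, and every corner is the foot of an anchor of height $20\Delta$. Hence a circle vertex $p$ now has distance $20\Delta+d(p,C_m)$ from the tour. By Lemma~\ref{lem:far} with $P=C_m$, the first selected circle vertex $x_0$ lies in $C_{m-1}$.

From then on every circle vertex is closer to $x_0$ than to any anchor, so the anchors no longer influence the selection. By Lemma~\ref{lem:far} the cosets $x_0+C_i$ are completed one after another for $i=\log_2N-1,\dots,0$. For $i\le m-1$ we have $x_0+C_i=C_i$.
\end{proof}

\begin{lemma}\label{lem:anchors}
If the anchors are inserted in a layered order, the resulting tour contains the edge $\{u_x,v_x\}$ for every corner $x$.
\end{lemma}

\begin{proof}
By~(\ref{eq:cost}), an anchor $w$ is inserted into an edge $\{s,t\}$ that maximizes the \emph{gain}
\[
\tau(s,w)+\tau(w,t)-\tau(s,t).
\]
We start from an arbitrary tour through $z$ and the vertices $a_x$. Until the last layer of anchors begins, $\tau$ is nonnegative on all tour edges.

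The vertex $b_x$ has gain $4$ in the two edges at $a_x$, and gain at most $0$ elsewhere. So it becomes a neighbor of $a_x$.

The vertex $u_x$ has gain $-3$ in $\{a_x,b_x\}$, gain $1$ in the other edge at $a_x$, and gain at most $0$ elsewhere. So it becomes the other neighbor of $a_x$.

The vertex $v_x$ has gain $3$ in $\{a_x,u_x\}$, gain $2$ in $\{a_x,b_x\}$, and gain at most $2$ in every edge that does not contain $a_x$. So it is inserted between $a_x$ and $u_x$.

Each of these insertions removes an edge at $a_x$. It therefore does not affect the edges among $a_y,b_y,u_y,v_y$ for a corner $y\ne x$.
\end{proof}

The \emph{projection} of a live edge $\{s,t\}$ is the pair $\{\bar s,\bar t\}$. We call it a \emph{loop} if $\bar s=\bar t$. By (\ref{eq:live}) and (\ref{eq:cost}), inserting a circle vertex $p$ into a live edge $\{s,t\}$ costs
\[
d(\bar s,p)+d(p,\bar t)-d(\bar s,\bar t),
\]
and inserting it into a dead edge costs at least $\Delta$.

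\begin{theorem}\label{thm:long}
Inserting the vertices of $S'_{K,m}$ in a layered order yields a tour of length at least $KN$.
\end{theorem}

\begin{proof}
The circle vertices are inserted in stages $i=m-1,\dots,0$, where stage $i$ handles the layer that completes $C_i$. During stage $i$ let $P$ be the union of $C_{i+1}$ and the set of circle vertices in the current tour. Thus $C_{i+1}\subseteq P\subseteq C_i$. We maintain the following invariant.

\begin{quote}
Apart from loops at vertices of $P$, the projections of the live tour edges are exactly the following chords, each occurring once. For every $x\in C_{i+1}$ we have the chord $\{x,x+K2^{i+1}\}$ if its midpoint is not in $P$, and we have its two halves $\{x,x+K2^i\}$ and $\{x+K2^i,x+K2^{i+1}\}$ if its midpoint is in $P$.
\end{quote}

By Lemma~\ref{lem:anchors} the invariant holds at the beginning of stage $m-1$. As $K$ is odd, the midpoints of the chords $\{x,x+K2^{i+1}\}$ with $x\in C_{i+1}$ are exactly the vertices of $C_i\setminus C_{i+1}$, each occurring once. So the invariant implies that the end vertices of the projections are exactly the vertices of $P$.

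Let $p\in C_i$ be the next vertex. Its insertion costs are as follows.
\begin{itemize}
\item A dead edge costs at least $\Delta>\varepsilon c_i$.
\item A live edge whose projection contains $p$ costs $0$.
\item A live edge that projects to a loop at $q\ne p$ costs $2d(p,q)\ge2\lambda^i>\varepsilon c_i$, by Lemma~\ref{lem:basic}(c) and~(\ref{eq:par}).
\item A live edge that projects to the chord of level $i+1$ with midpoint $p$ costs $\varepsilon c_i$.
\item Every other live edge costs more than $\varepsilon c_i$, by Lemma~\ref{lem:detour}.
\end{itemize}

If $p\in P$, which happens for the corners in stage $m-1$, then $p$ is inserted into an edge whose projection contains $p$. One of the two new edges has the same projection, and the other one projects to a loop at $p$.

If $p\notin P$, then no projection contains $p$, and the chord with midpoint $p$ is still present. So $p$ is inserted into the edge projecting to this chord, and the new edges project to its halves. In both cases the invariant is preserved.

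At the end of stage $i$ the chords among the projections are $\{x,x+K2^i\}$ for $x\in C_i$. This is the invariant for the beginning of stage $i-1$. After stage $0$ there are $N$ live edges that project to chords of level $0$. Each of them has length at least $c_0=K$.
\end{proof}

\subsection{Asymptotic Value of the Approximation Ratio}

Halving all chords multiplies the length of the polygon by only $2/\lambda$. We choose $m$ so large that the accumulated growth outweighs the anchors. From now on let
\begin{equation}\label{eq:m}
m=\big\lceil(2K+2)\ln(1500K)\big\rceil .
\end{equation}

\begin{theorem}\label{thm:opt}
The instance $S'_{K,m}$ has at most $2N$ vertices and a tour of length at most $2N$.
\end{theorem}

\begin{proof}
There are $4N/2^m+1\le5N/2^m\le N$ anchors. The unit edges form a tour through $C$ of length at most $\mu N\le\frac43N$. Inserting an anchor next to its foot costs at most $200\Delta$. As $\lambda/2=1-1/(2K+2)$, all anchors together cost at most
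\[
\frac{5N}{2^m}\cdot200K\lambda^m\le1000KN\,e^{-m/(2K+2)}\le\frac23N. \qedhere
\]
\end{proof}

So farthest insertion with start vertex $z$ has ratio at least $K/2$ on $S'_{K,m}$. To remove the dependence on the start vertex we use two copies of the instance.

\begin{theorem}\label{thm:main}
There is a constant $\alpha>0$ such that for every sufficiently large $n$ there is a metric instance with at most $n$ vertices on which every run of farthest insertion, from any start vertex and with any tie-breaking, returns a tour that is at least $\alpha\log n/\log\log n$ times as long as an optimum tour.
\end{theorem}

\begin{proof}
Take two copies of $S'_{K,m}$, glue them at $z$, and then delete $z$. Call the remaining vertex sets $V_1$ and $V_2$. Vertices $s\in V_1$ and $t\in V_2$ have distance $\dist(s,z)+\dist(z,t)$. This is a metric. By Theorem~\ref{thm:opt} the instance has at most $4N$ vertices and a tour of length at most $4N$.

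For $s$ and $t$ in the same set $V_k$ we have by~(\ref{eq:sigma})
\begin{equation}\label{eq:own}
\dist(s,t)<h(s)+84\Delta<\dist(s,z).
\end{equation}
Consider any run of farthest insertion. By symmetry we may assume that it starts in $V_1$. We claim that contracting $V_1$ to the vertex $z$ turns it into a run of farthest insertion on $S'_{K,m}$ with start vertex $z$.

The first vertex selected from $V_2$ maximizes $\dist(\cdot,z)$ on $V_2$. Afterwards, by~(\ref{eq:own}), the distance from a vertex of $V_2$ to the tour is attained in $V_2$, both before and after the contraction. So the selections agree.

Once the first vertex of $V_2$ has been inserted, the tour consists of a path in $V_1$, a path in $V_2$, and two edges joining them. A further vertex $s$ can be inserted next to a tour vertex $t$ of its own set at cost at most $2\dist(s,t)<2\dist(s,z)$. Every edge inside the other set costs at least $2\dist(s,z)$. Hence the tour keeps this form, and insertions of vertices of $V_1$ do not change the contracted tour. Inserting a vertex of $V_2$ into one of the joining edges costs the same as inserting it into the corresponding edge at $z$. This proves the claim.

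The contraction does not increase the length of the tour. By Lemma~\ref{lem:layered} and Theorem~\ref{thm:long} the final tour has length at least $KN$, so the ratio is at least $K/4$.

By (\ref{eq:N}) and (\ref{eq:m}) the number of vertices is less than $24K2^m=2^{O(K\log K)}$. For given $n$ choose the largest odd $K$ with $24K2^m\le n$. Then $\log n=O(K\log K)$ and therefore $K=\Omega(\log n/\log\log n)$.
\end{proof}

\section{Results for Random Insertion}\label{sec:random}

Theorem~\ref{thm:long} holds for every layered order. Following the approach of Azar~\cite{Aza}, we make such an order likely by giving the vertices of early layers many copies.

\begin{theorem}\label{thm:random}
For every sufficiently large $n$ there is a metric instance with at most $n$ vertices on which, with probability $1-o(1)$, random insertion returns a tour that is $\Omega(\sqrt{\log n}/\log\log n)$ times as long as an optimum tour.
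\end{theorem}

\begin{proof}
Let $n_0\le2N$ be the number of vertices of $S'_{K,m}$, and let $M=n_0^3$. Replace each vertex of the $\ell$-th layer by $M^{m+5-\ell}$ copies at distance zero from each other. This does not change the length of an optimum tour.

Suppose that $s$ lies in an earlier layer than $t$. In a random order the first copy of $t$ precedes the first copy of $s$ with probability at most $1/M$. So with probability at least $1-1/n_0$ the first copies appear in a layered order. Assume that they do.

By Lemma~\ref{lem:metric}, a later copy of an anchor $w$ is inserted next to a copy of $w$, and it only adds an edge of length zero. Again by Lemma~\ref{lem:metric}, this edge is more expensive for a vertex that is not a copy of $w$ than an edge joining a copy of $w$ to a different vertex. It is therefore never used for such a vertex, except at the very beginning, when the tour consists of copies of $z$. A later copy of a circle vertex is covered by the case $p\in P$ in the proof of Theorem~\ref{thm:long}. Thus Lemma~\ref{lem:anchors} and Theorem~\ref{thm:long} remain valid, and by Theorem~\ref{thm:opt} the ratio is at least $K/2$.

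To make all distances positive, add the same small constant to every distance between distinct vertices. At each step this shifts all insertion costs by the same amount, so no decision changes. If the constant is small enough, the ratio is still at least $K/3$.

The instance has at most $n_0M^{m+4}=2^{O(K^2\log^2K)}$ vertices. Choosing the largest odd $K$ for which it has at most $n$ vertices gives $K=\Omega(\sqrt{\log n}/\log\log n)$.
\end{proof}

\end{document}
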